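\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Cone}{\mathcal{C}_\theta}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{\bf The Capacity of a Traversable Wormhole:\\
Coding Theorems and Strong Converses with Backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much quantum information can be sent through the Gao--Jafferis--Wall wormhole in the eikonal limit, keeping the backreaction of the message and optimizing over all encodings available on one boundary. At strong coupling the answer is set by a number $\Lambda$, the largest product of the message's null momentum and the time advance that survives its backreaction. For the BTZ wormhole with a free bulk fermion, the quantum capacity is asymptotic to $\pi\Lambda$ nats, and no other matter does better. In AdS$_2$ with free fermions of central charge $c$, it is $\pi\Lambda$ for $c\gg\Lambda$ but only $\sqrt{\pi c\Lambda/3}$ for $c\ll\Lambda$. Each value is reached in a single use, and each comes with a strong converse that covers entangled use of many wormholes.
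\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Holography turns questions about spacetime into questions about quantum information, and few examples are as concrete as the traversable wormhole. The thermofield double state is dual to a two-sided black hole \cite{Maldacena}, and a double-trace coupling of the boundaries gives an infalling message a time advance that can carry it to the opposite exterior \cite{GJW}. The message also gravitates, and its backreaction reduces the advance. It is natural to ask exactly how much information can get through.

Maldacena, Stanford, and Yang \cite{MSY} resummed the backreaction and estimated that the number of particles that can cross is of order the coupling $g$, leaving the constant factors as an open problem. For a \emph{fixed} advance $a$, they also bounded the mutual information delivered by a message of null momentum $P$ by $2\pi a\langle P\rangle$, a form of the Bekenstein bound \cite{Casini}. The particle count has since been extended to other black holes \cite{Caceres,Hirano,Freivogel,Ahn}, and the scaling with the number of coupled qubits has been studied in many-body models \cite{Schuster}. Bao, Chatwin-Davies, Pollack, and Remmen \cite{BCPR} formulated the BTZ wormhole as a quantum channel. They estimated a lower bound on its capacity $Q$ by counting the pulses needed to close the throat. Most recently, Lu, Yang, and Zheng \cite{LYZ} used the replica trick in AdS$_2$ to evaluate the capacity for inputs consisting of one particle with exponentially many flavors.

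To our knowledge, none of these works gives a code together with a matching bound on all codes. There are three obstacles. A count of particles is not a count of qubits. The advance is an operator, so a bound for fixed $a$ does not cover superpositions of momenta; indeed, interference transmits a signal even when the advance has vanished \cite{MSY}. Finally, the sender must load the message by acting on one boundary alone, a kind of restriction known to affect capacities in field theory \cite{HaydenWang}.

In this paper, we overcome these obstacles. Let $\Lambda\propto g$ be the largest value of (momentum)$\times$(backreacted advance). For free fermionic matter at large $g$, we prove that
\be
Q\simeq
\begin{cases}
\pi\Lambda & \text{for BTZ, and for AdS$_2$ with $c\gg g$,}\\[1mm]
\sqrt{\pi c\Lambda/3} & \text{for AdS$_2$ with $c\ll g$,}
\end{cases}
\ee
where $c$ is the central charge of the fields that carry the message. The value $\pi\Lambda$ is an upper bound for any matter. The main idea is to write the backreacted evolution as a superposition of advances by \emph{complex} amounts, each of which can be bounded separately.

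We work throughout in the eikonal limit of Ref.~\cite{MSY}, taken before $g$ is made large. The resulting evolution, \Eq{eq:U}, is our physical input. Our results are theorems about that evolution and involve no further approximation.

The paper is organized as follows. We define the capacities in \Sec{sec:channels}. In \Sec{sec:wormhole}, we review the wormhole and state the main theorem. In \Sec{sec:free}, we show that entanglement assistance is free. We prove the upper bounds in \Sec{sec:upper} and construct codes that reach them in \Sec{sec:lower}. We close in \Sec{sec:discussion} with a comparison to earlier results and some open questions.

\section{Review of Quantum Channels}\label{sec:channels}

A sender, Alice, and a receiver, Bob, control commuting von Neumann algebras $\A$ and $\B$ on a Hilbert space $\Hil$. The system starts in a state $\Omega$, and one use of the channel is one application of a unitary $U$. Information is measured in nats.

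\begin{defn}
In an \emph{$n$-use code}, each party has a finite-dimensional ancilla. Alice, whose ancilla holds the message, applies a unitary built from $\A^{\otimes n}$ and her ancilla. Then $U^{\otimes n}$ acts. Finally, Bob applies a unitary built from $\B^{\otimes n}$ and his ancilla, from which he reads the output. The code is \emph{assisted} if the ancillae initially share Bell pairs. The \emph{score} of a classical code with $M$ equiprobable messages is its success probability. The score of a quantum code of dimension $d$ is its entanglement fidelity.
\end{defn}

\begin{defn}
The \emph{quantum capacity} $Q$ and \emph{classical capacity} $C$ are the suprema of the rates $n^{-1}\ln d$ and $n^{-1}\ln M$ attainable with score tending to one. For $0<\epsilon<1$, the \emph{single-use capacity} $Q_\epsilon$ is the supremum of $\ln d$ over codes with $n=1$ and score at least $1-\epsilon$.
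\end{defn}

We need two standard facts. First, superdense coding \cite{BW} turns a quantum code into an assisted classical code with $M=d^2$ and the same score, and teleportation \cite{teleport} does the reverse. Second, by Fano's inequality and Shannon's theorem, a single-use classical code with error $\epsilon$ implies
\be
C\geq(1-\epsilon)\ln M-\ln2. \label{eq:fano}
\ee

\section{Review of Traversable Wormholes in the Eikonal Limit}\label{sec:wormhole}

\subsection{The coupling as a function of null momentum}

Let $x$ be the Kruskal coordinate along the horizon crossed by the message. The horizon cross section $\Sigma$ is a point for AdS$_2$ ($D=2$) and a circle for BTZ ($D=3$). The state $\Omega$ is the Hartle--Hawking vacuum of the fields that carry the message. Alice controls these fields at $x>0$ and Bob controls them at $x<0$. For a continuous function $\xi$ on $\Sigma$, let $P[\xi]=\int\dd\phi\,\dd x\,\xi(\phi)T_{xx}$ generate the delay $x\to x+\xi(\phi)$. These operators commute with one another, are linear in $\xi$, and obey
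\be
P[\xi]\geq0,\qquad e^{iP[\xi]}\A\, e^{-iP[\xi]}\subset\A\qquad\text{for }\xi\geq0. \label{eq:axioms}
\ee
By ``any matter'' we mean any system with these properties. In $D=2$ we write $P=P[1]$.

The boundaries are coupled through $K$ other operators, of dimension $\Delta>0$,
\be
\delta S=\frac1K\sum_{j=1}^K\int\dd t\,\dd\phi\,h(t,\phi)\,\mathcal O^j_R(t,\phi)\,\mathcal O^j_L(-t,\phi),
\ee
where $h\geq0$ is on for a finite time. In the eikonal limit, $K\to\infty$ and $G_N\to0$, and the message is sent a scrambling time before the coupling. The coupling then acts on the message as $e^{i\langle\delta S\rangle}$, with the expectation value taken in the shock wave sourced by the message; see Eqs.~(2.12)--(2.17) of Ref.~\cite{MSY}, and Refs.~\cite{AMS,Ahn} for $D>2$.

In AdS$_2$, the shock multiplies $\langle\mathcal O_R\mathcal O_L\rangle$ by $(1+\xi P)^{-2\Delta}$, where $\xi>0$ depends on $t$. For a BTZ black hole with horizon radius $r_{\rm h}$ and AdS length $\ell$, the overlap of the two bulk-to-boundary propagators across the shock gives
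\be
\langle\mathcal O_R\mathcal O_L\rangle\propto\sum_{n\in\mathbb Z}\int_{\mathbb R}\dd\phi'\,
\Big[e^{\tau}\cosh\sigma+e^{-\tau}\cosh(\sigma+2\pi nr_{\rm h}/\ell)+P[G_{\phi'}]\Big]^{-2\Delta}.
\ee
Here $\tau=r_{\rm h}t/\ell^2$, $\sigma=r_{\rm h}(\phi-\phi')/\ell$, and $G_{\phi'}$ is the positive, continuous shock profile centered at $\phi'$. Each term is a positive weight times $(1+P[\xi])^{-2\Delta}$ for some $\xi$. In both cases, up to a constant phase, we arrive at
\be
U=e^{-if(P)},\qquad f(P)=g\int\rho(\dd\xi)\,\varphi(P[\xi]),\qquad\varphi(w)=1-(1+w)^{-2\Delta}, \label{eq:U}
\ee
where $g=\langle\delta S\rangle_\Omega$. The probability measure $\rho$ lives on strictly positive, uniformly bounded, continuous profiles. In $D=2$ it has compact support in $(0,\infty)$. We hold $\rho$ and $\Delta$ fixed, and implied constants may depend on them.

A message whose momentum distribution is a finite positive measure $p$ on $\Sigma$ is advanced by $a(\phi)=\delta f/\delta p(\phi)$. We define
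\be
\Lambda\equiv\sup_p\int_\Sigma a\,\dd p=g\,\sup_p\int\rho(\dd\xi)\,\lambda(p[\xi]),\qquad\lambda(r)\equiv r\varphi'(r), \label{eq:Lambda}
\ee
where $p[\xi]=\int\xi\,\dd p$. The ratio $\Lambda/g$ is a positive constant. It is at most $\max\lambda=(1+\frac1{2\Delta})^{-2\Delta-1}$, with equality for an instantaneous coupling in $D=2$. Since every $(w\partial_w)^j\varphi$ is bounded in the right half-plane, we have, uniformly for $r>0$ and $|\vartheta|\leq\pi/2$,
\be
\im\varphi(re^{i\vartheta})=\vartheta\,\lambda(r)+O(|\vartheta|^3). \label{eq:imphi}
\ee

\subsection{Free fermions on the horizon}

On a horizon, a free fermion becomes a collection of chiral Majorana fields \cite{Wall}. We write them as $\chi(u)$, with $u\in L^2(\mathbb R)\otimes\mathcal F$. The flavor space $\mathcal F$ has dimension $2c$ in $D=2$. In $D=3$ it contains $L^2(\Sigma)$, so one bulk field supplies infinitely many flavors. With $k=i\partial_x$,
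\be
\chi(u)^\dagger=\chi(\bar u),\qquad\{\chi(u),\chi(v)\}=2(\bar u,v),\qquad[P[\xi],\chi(u)]=\chi(\xi ku).
\ee
The vector $\chi(u)\Omega$ is the one-particle state $\sqrt2\,\Pi u$, where $\Pi$ projects onto $k>0$ and has kernel $[2\pi i(x-y-i0)]^{-1}$. We let $\A$ be generated by the fields at $x>0$, and $\B$ by even products of the fields at $x<0$.\footnote{Because $\Omega$, $U$, and $\B$ are even, the even and odd parts of Alice's unitary never interfere. Allowing her odd operators amounts to giving her a fermionic ancilla.}

If $v$ is a unit vector orthogonal to $\bar v$, the occupation number $n(v)=\frac12\chi(v)\chi(\bar v)$ is a projector with vacuum expectation value $\|(1-\Pi)v\|^2$. For $v$ supported at $x<0$, this is the thermal occupation
\be
\langle n(v)\rangle=\big(v,(1+e^{2\pi\nu})^{-1}v\big),\qquad\nu=-i\big(x\partial_x+\tfrac12\big). \label{eq:unruh}
\ee

\subsection{Statement of the result}

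\begin{thm}\label{thm:main}
Let $g\to\infty$ in \Eq{eq:U}. The following statements hold with or without assistance, and they also hold for $Q_\epsilon$ at every fixed $0<\epsilon<1$.
\begin{itemize}
\item[$i$.] For any matter, $Q\leq(1+o(1))\,\pi\Lambda$.
\item[$ii$.] For a free fermion in $D=3$, and for free fermions in $D=2$ with $c/g\to\infty$,
\[ Q=(1+o(1))\,\pi\Lambda. \]
\item[$iii$.] For free fermions in $D=2$ with $c/g\to0$,
\[ Q=(1+o(1))\sqrt{\pi c\Lambda/3}. \]
\end{itemize}
\end{thm}

Along the way we obtain two statements valid at every $g$. For any matter $Q\leq2g$, and for free fermions $C=2Q$.

\section{Traversable Wormholes Supply Their Own Entanglement}\label{sec:free}

The vacuum contains nearly perfect Bell pairs across a horizon \cite{SW}. We show that they can be used without disturbing the wormhole.

\begin{lem}\label{lem:free}
For free fermions, every assisted code can be replaced by an unassisted code of the same size with an arbitrarily small loss of score. In particular, $C=2Q$.
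\end{lem}

\begin{proof}
Let $u$ be a real unit function of fixed flavor supported at $x>0$, and let $\check u(x)=u(-x)$. Then
\be
\langle i\chi(u)\chi(\check u)\rangle=\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{u(x)u(y)}{x+y}\,\dd x\,\dd y .
\ee
The best constant in Hilbert's inequality is $\pi$, so this can be brought arbitrarily close to one with $u\in C_c^\infty(0,\infty)$. It is invariant under dilations. Take three dilates $u_1,u_2,u_3$ with disjoint supports, and set
\be
X=i\chi(u_1)\chi(u_2),\quad Z=i\chi(u_2)\chi(u_3),\quad
\check X=-i\chi(\check u_1)\chi(\check u_2),\quad\check Z=-i\chi(\check u_2)\chi(\check u_3).
\ee
These are the Pauli operators of a qubit in $\A$ and a qubit in $\B$. Both $X\check X$ and $Z\check Z$ are products of two of the commuting involutions $i\chi(u_j)\chi(\check u_j)$. The qubits are therefore nearly in a Bell state. Further dilates give as many pairs as we need.

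By the Kaplansky density theorem, we may assume at an arbitrarily small cost that the unitaries of the code act in a bounded range of $x$. Dilate all the $u_j$ by a common large factor $L$. The new qubits then commute with the fields in that range, and we substitute them for the assisting pairs.

As $L\to\infty$,
\be
\|[e^{itP[\xi]},\chi(u_j)]\|\leq|t|\,\|\xi\|_\infty\|\partial_xu_j\|\to0,
\ee
and likewise for $\check u_j$. On $[0,\infty)$, the function $(1+p)^{-2\Delta}$ is a uniform limit of Fourier transforms of integrable functions. Hence the commutator of $U$ with any product $\sigma$ of the new Pauli operators tends to zero in norm. Moreover, $\sigma\Omega\to\langle\sigma\rangle\Omega$ weakly, because the dilated wavefunctions tend weakly to zero.

The score is a finite sum of terms $\langle A_1\sigma_1U^{\dagger\otimes n}B\sigma_2U^{\otimes n}A_2\sigma_3\rangle$, with $A_1$, $A_2$, and $B$ independent of $L$. Each tends to $\langle A_1U^{\dagger\otimes n}BU^{\otimes n}A_2\rangle\langle\sigma_1\sigma_2\sigma_3\rangle$. The limit is the score of the original code run with nearly perfect Bell pairs. Teleportation and superdense coding now give $C=2Q$.
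\end{proof}

\section{Upper Bounds on the Capacity}\label{sec:upper}

It suffices to bound assisted classical codes and then set $M=d^2$. Write the encoded states as $\psi_m=V_m\Psi$, where $V_m$ is Alice's unitary and $\Psi$ is independent of $m$. Let $\{E_m\}$ be Bob's measurement. The seminorm
\be
s(X)=\Big(\frac1M\sum_{m=1}^M\|E_m^{1/2}X\psi_m\|^2\Big)^{1/2}
\ee
is weakly lower semicontinuous in $X$, and the score of the code is $s(U^{\otimes n})^2$.

\subsection{Complex time advances}

For a continuous complex function $z$ on $\Sigma$ with $\im z\leq0$, define the contraction $T(z)=e^{-iP[z]}$. Positive $z$ is an advance and negative $z$ is a delay.

\begin{defn}
For $0<\theta\leq\pi/2$, let $\Cone=\{-\xi+e^{-i\theta}\xi':\xi,\xi'\geq0\}$. Let $\mathcal S_\theta$ be the weakly closed, absolutely convex hull of $\{T(z):z\in\Cone\}$, and set $\|X\|_\theta=\inf\{t>0:X\in t\mathcal S_\theta\}$.
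\end{defn}

In other words, $\|X\|_\theta$ is the least total amplitude needed to build $X$ from these advances. The set $\mathcal S_\theta$ is closed and bounded, contains the identity, and is stable under products. The operators of finite norm thus form a commutative Banach algebra. Using the convexity and semicontinuity of $s$ in one tensor factor at a time gives
\be
s(U^{\otimes n})\leq\|U\|_\theta^n\,\sup_{z_j\in\Cone}s\big(T(z_1)\otimes\cdots\otimes T(z_n)\big). \label{eq:master}
\ee

Our first bound on the supremum uses only \Eq{eq:axioms}. It combines the analyticity of null translations, familiar from Ref.~\cite{Borchers}, with complex interpolation, which is a standard tool for R\'enyi divergences \cite{Beigi}.

\begin{lem}\label{lem:angle}
For any matter, the supremum in \Eq{eq:master} is at most $M^{-\theta/2\pi}$.
\end{lem}

\begin{proof}
Write $z_j=-\xi_j+e^{-i\theta}\xi_j'$, and let $T_\zeta=\bigotimes_jT(-\xi_j+\zeta\xi_j')$ for $\im\zeta\leq0$. Then $s(T_\zeta)$ is the norm of the vector $M^{-1/2}\bigoplus_mE_m^{1/2}T_\zeta\psi_m$. This vector is holomorphic in the lower half-plane and continuous up to the real axis, and its norm is at most one.

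For $\zeta<0$, the unitary $T_\zeta$ is a delay, so $T_\zeta V_mT_\zeta^\dagger$ still belongs to Alice and commutes with $E_m$. Hence $s(T_\zeta)^2=M^{-1}\sum_m\|E_m^{1/2}T_\zeta\Psi\|^2=1/M$. The function $\ln s(T_\zeta)$ is subharmonic, and the harmonic measure of the negative axis at $\zeta=e^{-i\theta}$ is $\theta/\pi$. The two-constants theorem gives the claim.
\end{proof}

The score of a quantum code is therefore at most $\|U\|_\theta^{2n}d^{-2\theta/\pi}$, so that
\be
Q\leq\frac\pi\theta\ln\|U\|_\theta,\qquad Q_\epsilon\leq\frac\pi\theta\ln\frac{\|U\|_\theta}{\sqrt{1-\epsilon}} . \label{eq:Qnorm}
\ee
At any rate above the first bound, the score decays exponentially in $n$. This is the strong converse property.

\subsection{Decomposing the coupling}

We next estimate $\|U\|_\theta$. The representation
\be
(1+P[\xi])^{-2\Delta}=\frac1{\Gamma(2\Delta)}\int_0^\infty\dd q\,q^{2\Delta-1}e^{-q}\,T(-iq\xi) \label{eq:laplace}
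\ee
shows that $\|f(P)-g\|_\theta\leq g$, and so $\|U\|_\theta\leq e^g$. Taking $\theta=\pi/2$ gives
\be
Q\leq2g \label{eq:2g}
\ee
at every coupling. The sharp constant comes from small $\theta$.

\subsubsection{AdS$_2$}

Let $g\geq2$, $\theta\leq1$, and $\delta=1/g$. Consider the function
\be
F(w)=e^{-if(w)}-e^{-ig}-\frac{1-e^{-ig}}{1+w}
\ee
on the sector $-\delta\leq\arg w\leq\theta+\delta$. By \Eq{eq:imphi}, $\im f\leq m$ there, with $m=\theta\Lambda+O(1+g\theta^3)$ positive. We also have $f=O(g|w|)$ and $f-g=O(g|w|^{-2\Delta})$. Since $|e^y-1|\leq|y|\max(1,|e^y|)$,
\be
|F(w)|=O\big(e^m\min\{1,\;g|w|,\;g|w|^{-\min(1,2\Delta)}\}\big).
\ee
Thus $\int|F(w)|\,|\dd w/w|=O(e^m\ln g)$ along the two boundary rays, and Cauchy's formula gives $F(P)=\frac1{2\pi i}\oint F(w)(w-P)^{-1}\dd w$. On these rays,
\be
\frac1{w-P}=
\begin{cases}
i\displaystyle\int_0^\infty\dd t\,e^{-itw}\,T(-t), & \arg w=-\delta,\\[3mm]
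-ie^{-i\theta}\displaystyle\int_0^\infty\dd t\,e^{ite^{-i\theta}w}\,T(te^{-i\theta}), & \arg w=\theta+\delta.
\end{cases}
\ee
In both cases $\|(w-P)^{-1}\|_\theta\leq1/(|w|\sin\delta)$. The two terms subtracted in $F$ have total norm at most $3$. Hence $\|U\|_\theta=O(e^mg\ln g)$, that is,
\be
\ln\|U\|_\theta\leq\theta\Lambda+O(g\theta^3+\ln g). \label{eq:norm2}
\ee
Choosing $\theta^3=(\ln g)/g$ in \Eq{eq:Qnorm}, we find
\be
Q,\ Q_\epsilon\leq\pi\Lambda+O\big(g^{1/3}\ln^{2/3}g\big),
\ee
uniformly in the matter content.

\subsubsection{BTZ}

Now $f$ depends on infinitely many momenta, and we use the Banach algebra in place of a contour integral. Fix $\theta<\pi/2$ and write $f(P)=gf_1$. The spectral radius formula gives
\be
\lim_{g\to\infty}g^{-1}\ln\|e^{-igf_1}\|_\theta=\max_\omega\,\im\omega(f_1), \label{eq:gelfand}
\ee
where $\omega$ runs over the characters of the algebra.

Suppose that $\Cone$ contains the sup-norm ball of radius $r$ about $z$, and let $\|z'\|_\infty\leq1$. Cauchy's formula bounds the norm $\|\cdot\|_\theta$ of the $j$th Taylor coefficient of $\zeta\mapsto T(z+\zeta z')$ by $r^{-j}$. So $T$ is holomorphic in this norm on the interior of $\Cone$. The interior contains every $-iq\xi$ with $q,\xi>0$, and $\omega$ can therefore be taken inside the integrals in Eqs.~(\ref{eq:U}) and (\ref{eq:laplace}).

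On the interior, $z\mapsto\omega(T(z))$ is holomorphic, is bounded by one, and turns sums into products. If it vanishes at $z_0$, then it vanishes on the open set $z_0+\operatorname{int}\Cone$, and hence identically. In that case $\omega(f_1)=1$ is real.

Otherwise its logarithmic derivative takes the same value at $z$, $z+z'$, and $z'$, and is thus constant. Then $\omega(T(z))=e^{-iw[z]}$ for a complex measure $w$ on $\Sigma$, and
\be
\omega(f_1)=\int\rho(\dd\xi)\,\varphi(w[\xi]).
\ee
Boundedness requires $\im w\geq0$ and $\im(e^{-i\theta}w)\leq0$, which means that $w=p_1+e^{i\theta}p_2$ for positive measures $p_1$ and $p_2$. With $p=p_1+p_2$, we have $w[\xi]=re^{i\vartheta}$, where $0\leq\vartheta\leq\theta$ and $p[\xi]\cos(\theta/2)\leq r\leq p[\xi]$. Since $r\lambda'(r)$ is bounded, \Eq{eq:imphi} gives
\be
\im\varphi(w[\xi])\leq\theta\lambda(p[\xi])+O(\theta^3).
\ee
The right side of \Eq{eq:gelfand} is therefore at most $\theta\Lambda/g+O(\theta^3)$. We insert this in \Eq{eq:Qnorm} and let $\theta\to0$ after $g\to\infty$. This completes the proof of part $i$ of Theorem~\ref{thm:main}.

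\subsection{The cost of having few species}

For free fermions in $D=2$, Lemma~\ref{lem:angle} can be improved. For $z=a-ib\in\Cone$, the one-particle amplitude to pass from Alice to Bob is the Hankel operator
\be
H_z=1_{x<0}\,e^{-iak-b|k|}\,1_{x>0}
\ee
on $L^2(\mathbb R)$. We first estimate its singular values and then show that they control the information.

\begin{lem}\label{lem:hankel}
For $z\in\Cone$, $H_z$ is trace class and $\ln\det(1+|H_z|)\leq\dfrac{\pi}{12\theta}+1$.
\end{lem}

\begin{proof}
If $b=0$, then $a\leq0$ and $H_z=0$. Otherwise let $A=e^{-b|k|}$ and $H=1_{x<0}A1_{x>0}$. After a reflection and a rescaling, $H$ has the kernel
\be
\frac1\pi\,\frac1{1+(x+y)^2}=\frac1\pi\int_0^\infty\dd t\,e^{-t(x+y)}\sin t,\qquad x,y>0 .
\ee
The rank-one kernel $e^{-t(x+y)}$ has trace norm $1/(2\re t)$, so the range $t<1$ contributes at most $1/2\pi$. For $t>1$, write $\sin t=\im e^{it}$ and rotate the contour to $t=1+re^{i\pi/4}$. This range contributes at most $\sqrt2/2\pi$. Hence $\|H\|_1<0.4$.

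The singular values of $H_z$ are those of $1_{x<a}A1_{x>0}$. For $a\leq0$ this is a compression of $H$, and we are done. For $a>0$, let $I=(0,a)$ and split
\be
1_{x<a}A1_{x>0}=1_IA1_I+1_{x<0}A1_{x>0}+1_IA1_{x>a}.
\ee
The last two terms each have trace norm at most $\|H\|_1$. For the first we follow Ref.~\cite{LS}. Jensen's inequality for the convex function $\ln(1+t)+t^2/2$, applied in an eigenbasis of $1_IA1_I$, gives
\be
\begin{aligned}
\Tr\ln(1+1_IA1_I)&\leq\Tr\big[1_I\ln(1+A)1_I\big]+\tfrac12\|(1-1_I)A1_I\|_2^2\\
&\leq\frac a{2\pi}\int_{\mathbb R}\dd k\,\ln(1+e^{-b|k|})+\|H\|_1^2=\frac{\pi a}{12b}+\|H\|_1^2 .
\end{aligned}
\ee
We combine the three terms using $\det(1+|X+Y|)\leq\det(1+|X|)\det(1+|Y|)$ \cite{SS}. The claim follows because $a/b\leq\cot\theta\leq1/\theta$ and $2\|H\|_1+\|H\|_1^2<1$.
\end{proof}

\begin{lem}\label{lem:det}
For $2c$ Majorana flavors and $z_j\in\Cone$,
\be
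s\big(T(z_1)\otimes\cdots\otimes T(z_n)\big)\leq M^{-1/2}\prod_{j=1}^n\det(1+|H_{z_j}|)^{c}.
\ee
\end{lem}

\begin{proof}
Take $n=1$ first. Introduce a second copy of the fermions in its vacuum $\Omega'$, and let $R$ be the second quantization of the beam splitter
\be
O=e^{-iak}\begin{pmatrix}t&-\sqrt{1-t^2}\\ \sqrt{1-t^2}&t\end{pmatrix},\qquad t=e^{-b|k|}.
\ee
Then $T(z)=\langle\Omega'|R|\Omega'\rangle$. The projector onto $\Omega'$ commutes with $E_m$, so $s(T(z))\leq s(R)$, where $\Omega'$ is now included in $\Psi$.

In the doubled space of real test functions, let $\K_A$ consist of the first-copy functions supported at $x>0$. Let $\K_B$ be the image under $O^{-1}$ of the first-copy functions supported at $x<0$. The operators $R^\dagger E_mR$ are built from Bob's ancilla and even products of fields in $\K_B$.

The projection from $\K_B$ to $\K_A$ has the singular values of $H_z$, each repeated $2c$ times. Denote the nonzero ones by $\sin\vartheta_l$. They are summable and strictly less than one. The singular value decomposition supplies orthonormal vectors
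\be
v_l=\sin\vartheta_l\,u_l+\cos\vartheta_l\,u_l'\in\K_B,
\ee
with orthonormal $u_l\in\K_A$ and orthonormal $u_l'\in\K_A^\perp$. The rest of $\K_B$ is orthogonal to $\K_A$ and to every $u_l'$. The norm-convergent product
\be
W=\prod_l\Big(\cos\frac{\vartheta_l}2+\sin\frac{\vartheta_l}2\,\chi(u_l')\chi(u_l)\Big)
\ee
is unitary, obeys $W\chi(v_l)W^\dagger=\chi(u_l')$, and commutes with the fields in the rest of $\K_B$. Therefore the measurement $E_m'=WR^\dagger E_mRW^\dagger$ is built from Bob's ancilla and even products of fields in $\K_A^\perp$, and $\|E_m^{1/2}R\psi_m\|=\|E_m'^{1/2}W\psi_m\|$.

Expand $W$ into unitary monomials $Y$ in the bilinears $\chi(u_l')\chi(u_l)$. For each $Y$, the measurement $Y^\dagger E_m'Y$ is of the same type as $E_m'$, so it commutes with Alice's unitaries. Thus $\sum_m\|E_m'^{1/2}Y\psi_m\|^2=1$, and the triangle inequality gives
\be
\sqrt M\,s(R)\leq\prod_l\Big(\cos\frac{\vartheta_l}2+\sin\frac{\vartheta_l}2\Big)=\prod_l(1+\sin\vartheta_l)^{1/2}=\det(1+|H_z|)^c .
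\ee
For general $n$, the same argument applies to $\bigotimes_jR_j$ and $\bigotimes_jW_j$, whose expansion coefficients multiply.
\end{proof}

By \Eq{eq:master}, the score of a quantum code is now at most $d^{-2}\|U\|_\theta^{2n}e^{2nc(1+\pi/(12\theta))}$, which is again a strong converse. Using \Eq{eq:norm2},
\be
Q,\ Q_\epsilon\leq\theta\Lambda+\frac{\pi c}{12\theta}+O(c+g\theta^3+\ln g).
\ee
For $c\leq\Lambda$, we choose $\theta=\sqrt{\pi c/(12\Lambda)}$ and obtain
\be
Q,\ Q_\epsilon\leq\sqrt{\pi c\Lambda/3}+O(c+\ln g). \label{eq:cardyupper}
\ee
This is the upper bound in part $iii$.

\section{Protocols that Saturate the Bounds}\label{sec:lower}

We construct single-use codes with arbitrarily small error. Lemma~\ref{lem:free} converts between classical and quantum codes, and \Eq{eq:fano} then gives the same leading lower bound for $Q$ as for $Q_\epsilon$.

Our messages backreact strongly, but their momentum is sharp enough that the advance is nearly definite. Fix a finite sum $p=\sum_ip_i\delta_{\phi_i}$, independent of $g$, and let $a_i=\partial f/\partial p_i\propto g$. Consider a message $\psi$ that carries momentum $P_i$ at $\phi_i$. The second derivatives of $f$ are $O(g)$ and $|e^{it}-1|^2\leq2|t|$. Hence, for a phase $\gamma$ independent of $\psi$,
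\be
\big\|U\psi-e^{i\gamma}e^{-i\sum_ia_iP_i}\psi\big\|^2\leq O(g)\sum_i\|(P_i-p_i)\psi\|^2. \label{eq:linear}
\ee
Below, $\delta>0$ is a small fixed number on which implied constants may depend. It is sent to zero last.

\subsection{Many species}

Here we store the information in the flavors of well-localized particles. This is a version of pulse-position modulation, which achieves the capacity per unit cost of ordinary quantum channels \cite{DPW}.

Finite sums of point masses are weakly dense among positive measures, so we can choose $p$ with $\sum_ia_ip_i\geq(1-\delta)\Lambda$. In $D=3$, the flavors used at $\phi_i$ will be real orthonormal functions supported in a short arc about $\phi_i$. On states with a fixed number of particles, $U$ multiplies by a continuous function of their momenta and angles. By shrinking the arcs at fixed $g$, we may therefore place the particles at $\phi_i$ with arbitrarily small error. We describe the code at one site and drop the index $i$.

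\subsubsection{Encoding}

Take a real unit function $\eta\in C_c^\infty(0,\delta)$ and a large number $\kappa$, and set
\be
e(x)=a^{-1/2}\eta(x/a)\,e^{-i\kappa x/a},\qquad u=\frac{\re e}{\|\re e\|}.
\ee
In any flavor, $\chi(u)$ is a unitary in $\A$ that creates one particle from the vacuum. We have $\|(a|k|-\kappa)e\|\leq\|\eta'\|$, and $\|\re e\|^2\to1/2$ at large $\kappa$. The momentum of the particle thus obeys $\langle(ak-\kappa)^2\rangle=O(1)$, uniformly in $\kappa$.

Fix a large $\kappa_0$ and let $N=\lfloor ap/\kappa_0\rfloor$. By continuity, for large $g$ there is a $\kappa=\kappa_0+O(1)$ such that $N\langle k\rangle=p$. Take $N$ disjoint blocks, each of
\be
q=\big\lfloor e^{2\pi(1-3\delta)\kappa}\big\rfloor
\ee
flavors. At fixed $\kappa_0$ this requires $O(g)$ flavors, which are available in both cases of part $ii$. Alice sends a word of length $N$ over $q$ letters by applying $\chi(u)$ in one flavor of each block.

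For every word, the total momentum has mean $p$ and variance $O(N/a^2)$. The right side of \Eq{eq:linear} is then $O(1/\kappa_0)$. At a cost $O(\kappa_0^{-1/2})$ in score, we may assume that every pulse is advanced by exactly $a$.

\subsubsection{Decoding}

Put $x=-ae^y$, so that the boost frequency in \Eq{eq:unruh} becomes $\nu=-i\partial_y$ on $L^2(\dd y)$. Up to a constant phase, the advanced pulse $e(x+a)$ becomes
\be
e^{y/2}\,\eta(1-e^y)\exp(i\kappa e^y).
\ee
Its local frequency $\kappa e^y$ exceeds $(1-\delta)\kappa$. For $\nu<(1-2\delta)\kappa$, one integration by parts bounds its Fourier transform by $O(1)/[(1-\delta)\kappa-\nu]$. The pulse is thus within $O(\kappa^{-1/2})$ of a unit vector $v$ supported at $x<0$ and containing only frequencies $\nu\geq(1-2\delta)\kappa$. In particular, $v\perp\bar v$.

Bob measures $n(v)$ in every flavor. By \Eq{eq:unruh}, the probability that some unused flavor in a block is occupied is at most $qe^{-2\pi(1-2\delta)\kappa}\leq e^{-2\pi\delta\kappa}$. In the used flavor, the advanced $\chi(u)$ is within $O(\kappa^{-1/2})$ of $\chi(v+\bar v)/\sqrt2$, which flips $n(v)$. Each letter is therefore wrong with probability at most $\epsilon_0$, where $\epsilon_0\to0$ as $\kappa_0\to\infty$. Errors in different blocks are independent.

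The Gilbert--Varshamov bound provides a set of at least $2^{-N}q^{(1-4\epsilon_0)N}$ words that corrects $2\epsilon_0N$ errors. Its failure probability vanishes as $g\to\infty$. Combining the sites and taking $\kappa_0$ large, we obtain a classical code with arbitrarily small error and
\be
\ln M\geq(1-4\delta)\,2\pi\sum_ia_ip_i\geq(1-5\delta)\,2\pi\Lambda .
\ee
Teleportation with the Bell pairs of Lemma~\ref{lem:free} turns it into an unassisted quantum code with $d=\lfloor\sqrt M\rfloor$. This proves part $ii$.

\subsection{Few species}

Now let $D=2$ and $c/g\to0$. Let $p$ maximize $pf'(p)$, and put $a=f'(p)$, so that $ap=\Lambda$. We fill the interval $(0,a)$ with a Fermi gas. For a linear channel, such a gas gives Pendry's square-root law \cite{Pendry}. Here we must also prepare it locally and keep its momentum sharp.

\subsubsection{The code subspace}

Choose a real $\eta\in C_c^\infty(0,1+\delta)$ with $\sum_{r\in\mathbb Z}\eta(x+r)^2=1$. For a length $L$ and an integer $J$ to be fixed, the functions
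\be
e_j(x)=L^{-1/2}\eta(x/L)\,e^{-ik_jx},\qquad k_j=2\pi j/L,\qquad j\in\mathbb Z+\tfrac12,\quad|j|<J,
\ee
are orthonormal \cite{Wickerhauser}, and $\bar e_j=e_{-j}$. Sums over $j$ will include a sum over flavors. The fields $\chi(e_j)$ generate a full matrix algebra in $\A$, which defines a factorization $\Hil=\Hil_0\otimes\Hil_1$. The level operator $\mathcal N=\sum_{j>0}j\,n(e_j)$ acts on $\Hil_0$. Set
\be
N_0=\frac{\Lambda}{2\pi(1+\delta)^3},\qquad\beta=\pi\sqrt{\frac c{6N_0}},\qquad J=\lceil y_0/\beta\rceil,
\ee
where $y_0$ is a constant. Since $\beta\to0$, the Gibbs state $e^{-\beta\mathcal N}/Z$ on $\Hil_0$ has
\be
\ln Z\simeq\frac{2c}\beta\int_0^{y_0}\!\ln(1+e^{-y})\,\dd y,\qquad
\langle\mathcal N\rangle\simeq\frac{2c}{\beta^2}\int_0^{y_0}\!\frac{y\,\dd y}{e^y+1},
\ee
and the variance of $\mathcal N$ is $O(c/\beta^3)=o(N_0^2)$. Both integrals tend to $\pi^2/12$ as $y_0\to\infty$. For a large enough $y_0$, depending only on $\delta$, we thus have $\ln Z\geq(1-\delta)\beta N_0$, and $|\mathcal N-N_0|\leq\delta N_0$ with probability at least $1/2$.

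There are $O(g)$ eigenvalues in this range, so one of them, $N$, has probability at least $1/O(g)$. Its eigenspace is our code subspace. The dimension $d$ satisfies
\be
\ln d\geq\ln Z+\beta N-O(\ln g)\geq\frac{1-\delta}{(1+\delta)^{3/2}}\sqrt{\frac{\pi c\Lambda}3}-O(\ln g). \label{eq:dim}
\ee
Alice places her message $\psi$ in this subspace of an ancillary copy of $\Hil_0$ and applies the swap $S$ of the two copies.

\subsubsection{Momentum and decoding}

We have $ke_j=k_je_j+r_j$, where $r_j=iL^{-3/2}\eta'(x/L)e^{-ik_jx}$ has norm $\|\eta'\|/L$. Because $\sum_r(\eta\eta')(x+r)=0$, each $r_j$ is orthogonal to every $e_i$. Define the Hermitian operators
\be
P_0=\frac{2\pi}L\mathcal N,\qquad Y=\frac12\sum_j\chi(r_j)\chi(e_{-j}).
\ee
Then $P-P_0-Y$ commutes with every $\chi(e_j)$, and hence with $S$. Using $P\Omega=0$,
\be
S^\dagger PS\,(\psi\otimes\Omega)=\frac{2\pi N}L\,\psi\otimes\Omega-\psi\otimes(P_0+Y)\Omega+S^\dagger YS\,(\psi\otimes\Omega). \label{eq:SPS}
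\ee

Consider the second term. For $j>0$, the identity $(k+k_j)e_{-j}=r_{-j}$ gives $k_j\|\Pi e_{-j}\|\leq\|r_{-j}\|$. Thus $(P_0+Y)\Omega=\sum_j\chi(e_j)\chi(t_j)\Omega$ for some functions $t_j$ with $\|t_j\|\leq\|\eta'\|/L$. The vacuum component of this vector is $(\mu/L)\Omega$, where $\mu=O(cJ)$ is independent of $L$ by scale invariance. The remainder is a two-particle vector. Since the $e_j$ are orthonormal, its squared norm is at most $8\sum_j\|t_j\|^2=O(cJ/L^2)$.

For the third term, let $\Gamma$ be the fermion parity of $\Hil_0$. Then $\chi(r_j)\Gamma$ acts on $\Hil_1$, while $\Gamma\chi(e_{-j})$ acts on $\Hil_0$. The term therefore equals
\be
\frac12\sum_j\Gamma\chi(e_{-j})\psi\otimes\chi(r_j)\Gamma\,\Omega .
\ee
By the anticommutation relations, the Gram matrix of the vectors $\Gamma\chi(e_{-j})\psi$ has norm at most $2$. The squared norm of the term is then at most $\sum_j\|r_j\|^2=O(cJ/L^2)$.

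We finally fix $L=(2\pi N-\mu)/p$. Since $cJ=O(\sqrt{cg})=o(g)$, the length $L$ is of order $g$ and obeys $(1+\delta)L\leq a$ for large $g$. By \Eq{eq:SPS}, every unit vector $\psi$ in the code subspace satisfies
\be
g\,\|(P-p)S(\psi\otimes\Omega)\|^2=O(gcJ/L^2)=O\big(\sqrt{c/g}\big)\to0 .
\ee
By \Eq{eq:linear}, $U$ acts on the whole code subspace as an advance by $a$, up to a phase and a vanishing error. This carries every mode $e_j$ to $x<0$. The code subspace has definite parity $(-1)^{2N}$, so all operators on it are even, and Bob can swap it into his ancilla. Together with Eqs.~(\ref{eq:cardyupper}) and (\ref{eq:dim}), this proves part $iii$ and completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

We have found the leading capacity of the backreacting wormhole, including its coefficient. For example, an instantaneous coupling in AdS$_2$ with $\Delta=1/2$ has $\Lambda=g/4$. It transmits $\pi g/4$ nats of quantum information with many species and $\sqrt{\pi cg/12}$ with few. At fixed $c$, the particle count of order $g$ in Ref.~\cite{MSY} thus parametrically exceeds the number of qubits.

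For BTZ, Theorem~\ref{thm:main} replaces the pulse-counting estimate of Ref.~\cite{BCPR}. For a coupling applied at time $t_{\rm w}$, that estimate scales as $h^2e^{r_{\rm h}t_{\rm w}/\ell^2}$. This growth does not occur in the eikonal limit, since $g$ in \Eq{eq:2g} is linear in $h$ and decreases with $|t_{\rm w}|$. The additivity argued for in Ref.~\cite{BCPR} does hold at leading order in the regimes of parts $ii$ and $iii$: one use achieves what is possible per use with arbitrarily many entangled uses. Unlike Ref.~\cite{BCPR}, we have allowed no classical side channel. With one, the Bell pairs of \Sec{sec:free} would give infinite capacity in this limit even at $g=0$.

In our notation, the term proportional to $g$ in the formula of Ref.~\cite{LYZ} is $2\pi\langle Pf'(P)\rangle$. This can approach $2\pi\Lambda$, twice our upper bound. There is no contradiction, because the inputs there are superpositions of states $\phi_\alpha\Omega$, where $\phi_\alpha$ is a field of flavor $\alpha$ on Alice's side. Bob's bilinears have nonzero matrix elements between such states of different flavor, so his state depends on the input before the coupling acts. Alice therefore cannot load these inputs deterministically by herself. Our theorem shows that the distinction matters at leading order. With one-sided encoding, $2\pi\Lambda$ is the classical capacity and the quantum capacity is half of it. Reaching these values requires only $c\gg g$ species, rather than exponentially many.

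Several questions remain open. Since $Q$ cannot decrease with $c$, our bounds show that it is of order $\min(g,\sqrt{cg})$ for every $c$ at large $g$, but we have not found the coefficient when $c$ and $g$ are comparable. Part $i$ holds for any matter, whereas the codes and the square-root converse use free fermions. The answer in part $iii$ is the Cardy entropy of a chiral gas with momentum $p$ in a length $a$, which suggests that it extends to other conformal matter. Finally, it would be interesting to learn how the capacity is cut off at finite $K$ and $G_N$, where the entanglement of the black hole is itself a limited resource.

\end{document}
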